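\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PTime}{\textsc{Ptime}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Zero}{Zero}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\TC}{TC}

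\title{Canonization for Graphs and Ternary Structures with Non-Abelian Color Classes in Choiceless Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lichter and Schweitzer showed that Choiceless Polynomial Time (CPT) canonizes graphs with dihedral color classes of bounded size, and ternary structures with odd dihedral ones. We determine how far these results extend.

For graphs, it suffices that no section of a color group is a $p$-group of class two with non-cyclic commutator subgroup. For ternary structures, it suffices that all Sylow subgroups of the color groups are Dedekind groups. The color classes may have unbounded size, provided that their orderings can be enumerated in a suitable sense. In particular, CPT captures \PTime{} on all graphs with color classes of size at most~$7$, and this bound is sharp.

The ternary condition is necessary for every class of groups closed under sections. The condition for graphs is necessary if the class is also closed under direct products with abelian groups. Without that assumption, no criterion that tests one group at a time exists.
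\end{abstract}

\section{Introduction}

It is a long-standing question whether some logic expresses exactly the polynomial-time properties of finite structures~\cite{CH,Gurevich}. On ordered structures, fixed-point logic does so by the Immerman--Vardi Theorem. An extension of fixed-point logic therefore captures \PTime{} on every class of structures that it can \emph{canonize}, that is, for whose members it defines ordered copies.

Choiceless Polynomial Time (CPT), introduced by Blass, Gurevich, and Shelah~\cite{BGS}, computes with hereditarily finite sets and replaces arbitrary choices by parallelism. A recent preprint of OpenAI~\cite{OpenAI} shows that CPT, even with counting, does not capture \PTime{}. This leaves the task of finding the border between the classes that CPT can canonize and those that it cannot.

Structures with ordered color classes are a natural place to look for this border. They are called $q$-bounded if every color class has at most $q$ elements. Such structures can be canonized in polynomial time by group-theoretic methods~\cite{FHL,BL}, and their difficulty is governed by the \emph{color groups}, the automorphism groups of the color classes. Abu Zaid, Gr\"adel, Grohe, and Pakusa~\cite{AGGP} gave a CPT canonization for abelian color groups. Lichter and Schweitzer~\cite[Theorem~1]{LS} gave one for $q$-bounded graphs with dihedral or cyclic color groups, and for $q$-bounded ternary structures with odd dihedral or cyclic color groups. To the best of our knowledge, these are the only non-abelian cases in the literature. They depend on the arity, and it was not clear whether this dependence is inherent.

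\subparagraph{Contribution.}
We show that it is inherent, and we identify the right condition for each arity. A \emph{fork} is a $p$-group whose commutator subgroup is central and isomorphic to $\CC_p\times\CC_p$. A group is \emph{fork-free} if none of its sections is a fork. Examples are all groups whose Sylow subgroups have cyclic commutator subgroups, such as dihedral, quaternion, and extraspecial groups, $\Sy_7$, and $\mathrm{PSL}_2$ over any finite field. A group is a \emph{Dedekind group} if all its subgroups are normal.

We also replace bounded color class size by the weaker assumption of \emph{enumerable colors} (Definition~\ref{def:enum}). It allows, for example, color classes that induce cycles of any length.

\begin{theorem}\label{thm:main}
A class of structures of arity $r$ with enumerable colors can be canonized in CPT in each of the following cases:
\begin{enumerate}
\item $r=2$ and the color groups are fork-free.
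\item $r=3$ and all Sylow subgroups of the color groups are Dedekind groups.
\item $r\geq4$ and all Sylow subgroups of the color groups are abelian.
\end{enumerate}
\end{theorem}

The first two cases contain the two parts of~\cite[Theorem~1]{LS}. The main work lies in the first case, and the other two are reduced to it. All three conditions are optimal in the following sense.

\begin{theorem}\label{thm:lower}
Let $r\geq2$ and let $\cG$ be a class of groups closed under sections. If $r=2$, assume that $\cG$ is also closed under direct products with abelian groups. If some group in $\cG$ violates the condition of Theorem~\ref{thm:main} for arity $r$, then, for some $q$, CPT does not capture \PTime{} on $q$-bounded structures of arity $r$ with color groups in $\cG$. For $r=2$, this holds already for simple graphs.
\end{theorem}

Thus the color group $\DD_4$ can be handled in arity~$2$ but not in arity~$3$, and the quaternion group $\QQ_8$ in arity~$3$ but not in arity~$4$. In particular, the ternary result of~\cite{LS} does not extend to all dihedral groups. We also obtain exact bounds in terms of the size alone.

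\begin{corollary}\label{cor:size}
CPT captures \PTime{} on $q$-bounded graphs if and only if $q\leq7$. For $r\geq3$, it captures \PTime{} on $q$-bounded structures of arity $r$ if and only if $q\leq3$.
\end{corollary}

The additional assumption for $r=2$ in Theorem~\ref{thm:lower} cannot be dropped. There are two section-closed classes of color groups such that CPT canonizes graphs for each of them, but not for their union (Proposition~\ref{prop:union}). We do not obtain a classification of all section-closed classes for graphs.

\subparagraph{Our Technique.}
We reduce canonization to solving binary constraints that are cosets of subgroups. The groups involved are ordered objects, so any polynomial-time computation can be run on them. Only the cosets are unordered.

The central task is to find the value of an affine function that is constant on all solutions. A transfer argument splits such a function into summands, each of which belongs to one block of constraints. For fork-free groups, all variables of a non-abelian block share a non-trivial quotient. Branching over this quotient shrinks every group in the block, and we recurse. This generalizes the reflection components of~\cite{LS}, where the shared quotient is the orientation of a polygon. The groups shrink by exactly the branching factor, which is why no size bound is needed.

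For the lower bounds, we place one non-abelian group on the edge--square incidences of a three-dimensional torus. The resulting instances need only one kind of $4$-ary constraint. Whether this constraint can be split into ternary or binary ones is then a question about groups.

\subparagraph{Related Work.}
The reduction to coset constraints follows~\cite{BL,AGGP}, and $2$-injective subdirect products were used for canonization in~\cite{LS}. Our encoding of affine functions is a set-theoretic form of ordered decision diagrams~\cite{Bryant}. It takes the place of the hyperterms of~\cite{AGGP}, which build on~\cite{DRR}.

Our hard instances are in the tradition of Cai, F\"urer, and Immerman~\cite{CFI}. Two essential ideas of the lower bound are due to~\cite{OpenAI}: the use of a three-dimensional grid, and the use of the rank of commutator forms to obtain small supports for a central group of automorphisms. That construction is built from specific large $3$-groups, whereas ours has to work with every minimal non-abelian group and with small arity. The passage from supports to indistinguishability goes back to~\cite{BGS,DRR}, and we give a direct proof of the version we need. A threshold between $7$ and $8$, also caused by $\DD_4$, was found by Zhuk~\cite{Zhuk} for a different problem, the power of singleton relaxations for constraint satisfaction.

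\subparagraph{Structure of this Paper.}
Section~\ref{sec:groups} contains the group theory. Section~\ref{sec:normal} reduces canonization to binary coset systems. Section~\ref{sec:solve} solves these systems in CPT and proves Theorem~\ref{thm:main}. The lower bounds are proved in Section~\ref{sec:lower}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$.

\subparagraph{Groups.}
All groups are finite. A \emph{section} is a quotient of a subgroup. We write $G'$ for the commutator subgroup, $\CC_n$ for the cyclic group of order $n$, and $\DD_n$ for the dihedral group of order $2n$. A subgroup of $\prod_iG_i$ is \emph{subdirect} if every projection $\pr_i$ maps it onto $G_i$. A subgroup of a product of three groups is \emph{$2$-injective} if none of its elements has exactly one non-trivial entry. We use the following standard facts.
\begin{itemize}
\item[(G1)] A subdirect $H\leq G_1\times G_2$ equals $\{(g_1,g_2)\mid\alpha_1(g_1)=\alpha_2(g_2)\}$ for some epimorphisms $\alpha_i\colon G_i\to Q$. We call $Q$ the \emph{Goursat quotient} of $H$.
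\item[(G2)] Let $P$ be a Sylow subgroup of $G$. An epimorphism $\varphi$ on $G$ maps $P$ onto a Sylow subgroup, and maps $N_G(P)$ onto the normalizer of $\varphi(P)$. For normal subgroups $M,N$ we have $MN\cap P=(M\cap P)(N\cap P)$.
\item[(G3)] If $P$ is an abelian Sylow subgroup of $G$, then $P\cap G'\cap Z(N_G(P))=1$ \cite[Theorem~5.18]{Isaacs}.
\item[(G4)] The non-abelian Dedekind $p$-groups are the groups $\QQ_8\times\CC_2^k$ \cite[Theorem~12.5.4]{Hall}.
\end{itemize}

\subparagraph{Structures with Color Classes.}
Structures are finite and relational, and they carry a total preorder whose equivalence classes are the \emph{color classes}. The structures in a class share one signature. The \emph{color group} of a color class $C$ of $\fA$ is $\Aut(\fA[C])$, where $\fA[C]$ is the induced substructure. A structure has \emph{arity}~$r$ if every tuple in its relations meets at most $r$ color classes. This includes the structures of arity $r$ in the sense of~\cite{LS}. Graphs have arity~$2$.

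\begin{definition}[Enumerable Colors]\label{def:enum}
A class of structures has \emph{enumerable colors} if some CPT term defines, for each structure $\fA$ in the class and each color class $C$, a non-empty $\Aut(\fA[C])$-invariant set of bijections $C\to[|C|]$.
\end{definition}

For $q$-bounded structures one takes all bijections. For a cycle of length $n$ one takes its $2n$ traversals.

\subparagraph{Choiceless Polynomial Time.}
We use CPT with counting in the form of~\cite{GG,LS}. Terms denote \emph{objects}, which are atoms (elements of the structure) and hereditarily finite sets over them. Terms are built from variables and the symbols $\emptyset$, $\mathsf{Atoms}$, $\mathsf{Pair}$, $\mathsf{Union}$, $\mathsf{Unique}$, $\mathsf{Card}$ by comprehension $\{s(\bar x,y)\mid y\in t(\bar x),\varphi(\bar x,y)\}$ and by iteration. An iteration term $s^*$ is closed and has stages $a_0=\emptyset$ and $a_{i+1}=s(a_i)$. Its value is the first stage with $a_{i+1}=a_i$, provided that $i$ and the sizes of the transitive closures $\TC(a_j)$ obey a given polynomial bound. Otherwise its value is $\emptyset$. Formulas are Boolean combinations of equalities and relational atoms.

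An object is \emph{pure} if it involves no atoms. Numbers, and lists and tables of numbers, are pure. CPT can simulate every polynomial-time algorithm on pure objects, so choices among pure objects are harmless. It can run a subroutine in parallel for all elements of a set, and CPT-definable maps between structures can be composed. The objects that occur in the evaluation of a fixed sentence, together with their transitive closures, form an automorphism-invariant set of polynomial size.

\section{Rotation Subgroups and Subdirect Products}\label{sec:groups}

This section provides three ingredients: a substitute for the rotation subgroup of a dihedral group, an analysis of ternary products of Dedekind groups, and a lemma on abelian quotients of subdirect products.

\begin{definition}[Rotation Assignment]
Let $\cG$ be closed under sections. A \emph{rotation assignment} for $\cG$ maps every non-abelian group $P\in\cG$ of prime power order to a proper subgroup $\rho(P)$, such that $\rho(P)=\varphi^{-1}(\rho(Q))$ for every epimorphism $\varphi$ from $P$ onto a non-abelian group~$Q$. We require that $\rho(P)$ is computable in polynomial time from the multiplication table of $P$.
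\end{definition}

\begin{lemma}\label{lem:rho}
The following two classes have rotation assignments:
\begin{enumerate}
\item the fork-free groups,
\item the abelian groups together with the generalized dihedral groups $A\rtimes\CC_2$, where $A$ is abelian and $\CC_2$ acts by inversion.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be a non-abelian fork-free $p$-group and set $D(P)=[P',P](P')^p$. The group $P'/D(P)$ is non-trivial, elementary abelian, and central in $P/D(P)$. It has order $p$, since otherwise a quotient of $P$ would be a fork. Put
\[\rho(P)=\{g\in P\mid[g,h]\in D(P)\text{ for all }h\in P\}.\]
This is the preimage of the center of $P/D(P)$, so it is a proper subgroup. An epimorphism $\varphi$ onto a non-abelian $Q$ induces a surjection $P'/D(P)\to Q'/D(Q)$. Both groups have order $p$, so it is an isomorphism. Hence $[g,h]\in D(P)$ if and only if $[\varphi(g),\varphi(h)]\in D(Q)$, as required.

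The second class is closed under sections. If $P=A\rtimes\CC_2$ is non-abelian, then $A$ is the subgroup generated by the elements of order greater than $2$, and we put $\rho(P)=A$. A normal subgroup $N$ with non-abelian quotient lies in $A$, and then $P/N=(A/N)\rtimes\CC_2$.
\end{proof}

A rotation assignment extends from $p$-groups to arbitrary groups.

\begin{lemma}\label{lem:rot}
Let $\cG$ have a rotation assignment and let $p$ be a prime. Every $G\in\cG$ with non-abelian Sylow $p$-subgroups has a polynomial-time computable proper normal subgroup $\Rot(G)$, such that $\Rot(G)=\varphi^{-1}(\Rot(Q))$ for every epimorphism $\varphi$ from $G$ onto a group $Q$ with non-abelian Sylow $p$-subgroups.
\end{lemma}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$. By (G2), there is a largest normal subgroup $N$ of $G$ with $N\cap P\leq\rho(P)$. Call it $\Rot(G)$. It is proper, and it does not depend on $P$ because $\rho$ commutes with isomorphisms. It can be computed by testing the normal closure of each element.

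Let $\varphi$ be as stated. Then $\ker\varphi\cap P\leq\rho(P)$, so $\ker\varphi\leq\Rot(G)$. For a normal subgroup $N\geq\ker\varphi$ we have $\varphi(N\cap P)=\varphi(N)\cap\varphi(P)$. Thus $N\cap P\leq\rho(P)$ if and only if $\varphi(N)\cap\varphi(P)\leq\rho(\varphi(P))$. The claim follows.
\end{proof}

The next lemma explains the condition for arity $3$.

\begin{lemma}\label{lem:dedekind}
If $P\leq P_1\times P_2\times P_3$ is $2$-injective and the $P_i$ are Dedekind $p$-groups, then $|P'|\leq2$.
\end{lemma}
\begin{proof}
We may assume that $P$ is subdirect and, by (G4), that $p=2$ and $|P_i'|\leq2$. View $E=P\cap\prod_iP_i'$ as a subspace of $\FF_2^3$. It contains $P'$ and has no vector of weight one. Suppose that $|P'|>2$. Then $E$ is the space of all vectors of even weight, so each $P_i$ has the form $\QQ_8\times\CC_2^k$. Hence $g^2\in E$ for all $g\in P$, and $g^2$ has weight at most $2$. But three quarters of the elements of $\QQ_8\times\CC_2^k$ have a non-trivial square. So the average weight of $g^2$ is $9/4$, a contradiction.
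\end{proof}

In general, passing to a quotient does not commute with intersecting subgroups. It does in the following situation.

\begin{lemma}\label{lem:intersect}
Let $G=\prod_iG_i$ have abelian Sylow $p$-subgroups, and let $\pi$ be the map onto its largest abelian $p$-quotient. Let $(\Delta_b)_b$ be a non-empty family of subgroups of $G$ whose intersection $\Delta$ is subdirect. Then $\pi(\Delta)=\bigcap_b\pi(\Delta_b)$.
\end{lemma}
\begin{proof}
Let $P_0$ be a Sylow $p$-subgroup of $\Delta$, and put $P_i=\pr_i(P_0)$ and $P=\prod_iP_i$. Each $P_i$ is a Sylow subgroup of $G_i$, so every $p$-subgroup of $G$ containing $P_0$ lies in $P$. In particular, $P\cap\Delta_b$ is a Sylow subgroup of $\Delta_b$, and $\pi(P\cap\Delta_b)=\pi(\Delta_b)$.

The group $N=N_\Delta(P_0)$ normalizes $P$ and every $P\cap\Delta_b$. Since $P$ is abelian, $N$ acts on it through $N/P_0$, whose order $\ell$ is prime to $p$. For $u\in P$, let $\hat u$ be the unique $\ell$-th root in $P$ of $\prod_{\nu\in N/P_0}u^\nu$. Then $\hat u\in C_P(N)$ and $\pi(\hat u)=\pi(u)$. Moreover, $u\in\Delta_b$ implies $\hat u\in\Delta_b$.

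The map $\pi$ is injective on $C_P(N)$. Indeed, let $u\in C_P(N)$ with $\pi(u)=1$. Then $u\in P\cap G'$. By (G2) we have $\pr_i(N)=N_{G_i}(P_i)$, so $u_i\in P_i\cap G_i'\cap Z(N_{G_i}(P_i))$. This group is trivial by (G3).

Now let $a\in\bigcap_b\pi(\Delta_b)$, and choose $u_b\in P\cap\Delta_b$ with $\pi(u_b)=a$. By injectivity, all $\hat u_b$ are equal. This element lies in $\Delta$ and is mapped to $a$. The other inclusion is trivial.
\end{proof}

\section{Coset Systems as a Normal Form}\label{sec:normal}

We now separate the ordered part of a structure from its unordered part.

\begin{definition}[Coset System]
A \emph{coset system} $I$ has variables $1,\dots,n$ and a list of constraints. Variable $i$ has a group $G_i$, given by a pure multiplication table, and a \emph{domain} $X_i$, which is a set of objects with an explicitly given regular left action of $G_i$. A \emph{constraint} consists of a \emph{scope} $s\subseteq[n]$, a subgroup $H\leq\prod_{i\in s}G_i$, and an $H$-orbit $R\subseteq\prod_{i\in s}X_i$. The system is \emph{binary} if all scopes have size $2$.
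\end{definition}

A \emph{solution} is a tuple $\xi\in\prod_iX_i$ with $\xi|_s\in R$ for all constraints. Let $S(I)$ be the set of solutions, and let $\Gamma(I)$ be the group of all $g\in\prod_iG_i$ with $g|_s\in H$ for all constraints. Then $S(I)$ is empty or a $\Gamma(I)$-orbit. The group $\Gamma(I)$ depends on pure data only. For bounded scope size it is a pointwise stabilizer in the action of $\prod_iG_i$ on polynomially many cosets, so generators for it can be computed in polynomial time~\cite{FHL}.

\begin{lemma}\label{lem:reduce}
Consider a class of structures of arity $r$ with enumerable colors. CPT canonizes this class with the help of solvability tests for coset systems whose groups are color groups and whose scopes have size between $2$ and $r$.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_n$ be the color classes of $\fA$, in their order. Each of the given bijections maps $\fA[C_i]$ to a structure on $[|C_i|]$. Let $X_i$ consist of those bijections that give the lexicographically least of these structures. By invariance, $X_i$ is the set of all isomorphisms onto that structure. Its automorphism group $G_i=\{ab^{-1}\mid a,b\in X_i\}$ is pure and acts regularly on $X_i$. Every $\xi\in\prod_iX_i$ yields an ordered copy $\xi(\fA)$ on the pairs $(i,j)$ with $j\in[|C_i|]$.

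For $s\subseteq[n]$ with $2\leq|s|\leq r$, partition $\prod_{i\in s}X_i$ according to the resulting copy of $\fA[\bigcup_{i\in s}C_i]$. Each part is an orbit of the subgroup of $\prod_{i\in s}G_i$ that preserves its copy, and so it is a constraint. The parts are ordered by their copies.

Start without constraints and run through the sets $s$ in lexicographic order. For each $s$, add the first part that keeps the system solvable. Every tuple of $\fA$ meets at most $r$ color classes. So the union of the selected copies and of the copies of the single classes equals $\xi(\fA)$ for every solution $\xi$ of the final system.
\end{proof}

\begin{lemma}\label{lem:binary}
Let $(s,H,R)$ be a constraint, and let $N=\prod_{i\in s}N_i$, where $N_i$ consists of the elements of $H$ that are trivial outside coordinate $i$. In CPT, the constraint can be replaced by a new variable with group $H/N$ and $|s|$ binary constraints, without changing solvability. The group $H/N$ embeds into $\prod_{i\in s}\pr_i(H)/N_i$, and this embedding is $2$-injective if $|s|=3$.
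\end{lemma}
\begin{proof}
The new domain is the set of $N$-orbits on $R$. The $i$-th binary constraint is $\{(N\xi,\xi_i)\mid\xi\in R\}$, which is an orbit of $\{(hN,h_i)\mid h\in H\}$. Every $N$-orbit is the product of its projections. So a tuple satisfies all new constraints together with a given orbit if and only if it lies in that orbit.

The embedding is clear. If $h\in H$ has $h_j\in N_j$ for all $j\neq i$, then dividing by these entries shows that $h_i\in N_i$. This gives $2$-injectivity.
\end{proof}

\section{Binary Coset Systems in CPT}\label{sec:solve}

Throughout this section, $\cG$ is a section-closed class with a rotation assignment, and all systems are binary with groups in $\cG$. We prove the following.

\begin{theorem}\label{thm:solve}
Solvability of binary coset systems with groups in $\cG$ is CPT-definable.
\end{theorem}

A \emph{box} is a product $\prod_iY_i$, where $Y_i\subseteq X_i$ is an orbit of a subgroup of $G_i$. This subgroup can be recovered as the setwise stabilizer of $Y_i$. Restricting a system to a box that meets every constraint gives a coset system with these subgroups.

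A system is \emph{exact} if every element of every domain occurs in a solution. Then $\Gamma(I)$ is subdirect, and so is the group $H$ of every constraint. Let such a constraint have scope $\{j,k\}$ and Goursat quotient $Q$, with maps $\alpha_j$ and $\alpha_k$. For every normal subgroup $M$ of $Q$, its relation $R$ induces a bijection between the $\alpha_j^{-1}(M)$-orbits on $X_j$ and the $\alpha_k^{-1}(M)$-orbits on $X_k$. We say that the constraint \emph{matches} these orbits.

\subsection{Affine Functions}

Fix a prime $p$, and let $m$ be the largest power of $p$ that is at most $\max_i|G_i|$. We keep this $m$ when passing to boxes. Let $G=\prod_iG_i$, and let $\chi\colon G\to\ZZ_m$ be a homomorphism, given by its restrictions $\chi_i$ to the factors. A function $f\colon\prod_iX_i\to\ZZ_m$ is \emph{affine with linear part $\chi$} if $f(g\xi)=\chi(g)+f(\xi)$ for all $g$ and $\xi$. The set $\Aff(\chi)$ of these functions has exactly $m$ elements, which differ by constants.

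We represent functions by nested tables. A function without arguments is represented by its value. A function $f$ on $X_i\times\dots\times X_n$ is represented by the set of all pairs consisting of some $a\in X_i$ and the representation of $f(a,\cdot)$. Equal functions have equal representations.

\begin{lemma}\label{lem:affine}
CPT can construct $\Aff(\chi)$, add two affine functions, and restrict an affine function to a box.
\end{lemma}
\begin{proof}
Let $\Aff_i(\chi)$ be the set of the $m$ affine functions on $X_i\times\dots\times X_n$ with linear part $\chi_i+\dots+\chi_n$. If $f\in\Aff_i(\chi)$, then $f(a,\cdot)\in\Aff_{i+1}(\chi)$ for all $a$. So all representations have transitive closures of polynomial size.

We proceed by downward induction on $i$, starting from $\Aff_{n+1}(\chi)=\ZZ_m$. The members of $\Aff_i(\chi)$ are the sets
\[\{(ga,\,h+\chi_i(g))\mid g\in G_i\}\qquad\text{for }a\in X_i,\ h\in\Aff_{i+1}(\chi).\]
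Along the way we tabulate the addition of constants, the $m^2$ sums of a member of $\Aff_i(\chi)$ and a member of $\Aff_i(\chi')$, and the $m$ restrictions. Each table for $i$ is obtained pointwise from the table for $i+1$.
\end{proof}

\subsection{Blocks and Valid Equations}

Let $I$ be exact, and let $\chi$ vanish on $\Gamma=\Gamma(I)$. Exactly one function in $\Aff(\chi)$ vanishes on $S(I)$. We denote it by $\Zero(I,\chi)$, and our goal is to define it.

\begin{definition}[Block]
A constraint is \emph{heavy} if its Goursat quotient has non-abelian Sylow $p$-subgroups, and \emph{light} otherwise. A \emph{heavy block} is a connected component of the heavy constraints, where two constraints are adjacent if they share a variable. A \emph{light block} is a single light constraint.
\end{definition}

For a block $b$, let $I_b$ be the system with all variables of $I$ but only the constraints in $b$. Put $\Gamma_b=\Gamma(I_b)$, so that $\Gamma=\bigcap_b\Gamma_b$.

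\begin{lemma}\label{lem:split}
There are homomorphisms $\chi_b\colon G\to\ZZ_m$ such that $\chi_b$ vanishes on $\Gamma_b$ and $\chi=\sum_b\chi_b$. They can be computed in polynomial time.
\end{lemma}
\begin{proof}
If there are no constraints, then $\chi=0$. Otherwise, let $K_i$ be the normal closure in $G_i$ of the commutator subgroup of a Sylow $p$-subgroup, and put $K=\prod_iK_i$. Then $G/K$ has abelian Sylow $p$-subgroups, and $K\leq\Gamma_b$ for every light block $b$.

We claim that $\Gamma K=\bigcap_b\Gamma_bK$. Let $g$ lie in the right-hand side. For every heavy block $b$, choose $k_b\in K$ with $gk_b\in\Gamma_b$. We can take $k_b$ to be trivial outside the variables occurring in $b$. Distinct heavy blocks share no variable, so $g\prod_bk_b$ lies in every $\Gamma_b$. This proves the claim.

Let $\pi\colon G\to A$ be the map onto the largest abelian $p$-quotient. It factors through $G/K$. Lemma~\ref{lem:intersect}, applied to the groups $\Gamma_bK/K$, gives $\pi(\Gamma)=\bigcap_b\pi(\Gamma_b)$. The exponent of $A$ divides $m$, and $\chi$ factors through $A$. By duality for finite abelian groups, the annihilator of an intersection in $\mathrm{Hom}(A,\ZZ_m)$ is the sum of the annihilators. So the $\chi_b$ exist. Given generators of the $\Gamma_b$, they are found by solving a linear system over $\ZZ_m$.
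\end{proof}

\begin{lemma}\label{lem:zero}
There is a CPT term that defines $\Zero(I,\chi)$ from $I$ and $\chi$.
\end{lemma}
\begin{proof}
Compute the $\chi_b$, which are pure, and put $f_b=\Zero(I_b,\chi_b)$. Then $\Zero(I,\chi)=\sum_bf_b$, and the blocks are ordered. So it suffices to single out $f_b$ among the $m$ members of $\Aff(\chi_b)$.

Let $b$ be light, with scope $\{j,k\}$ and relation $R$. Then $\chi_b$ vanishes on all other factors. Hence $f_b$ is the unique member whose restriction to the box given by $\xi_j=a$ and $\xi_k=a'$ is zero for all $(a,a')\in R$.

Let $b$ be heavy. By Lemma~\ref{lem:rot}, each constraint of $b$ matches the $\Rot(G_j)$-orbits and the $\Rot(G_k)$-orbits of its two variables $j$ and $k$. So the index $\ell_b=[G_j:\Rot(G_j)]\geq2$ is the same for all variables $j$ occurring in $b$. Let $i$ be the least such variable, and let $t\subseteq X_i$ be a $\Rot(G_i)$-orbit. Following the matchings along a spanning tree of $b$, we obtain an orbit $t_j$ for each variable $j$ occurring in $b$. A solution of $I_b$ lies in one of the $t_j$ if and only if it lies in all of them. Therefore the restriction $I_{b,t}$ of $I_b$ to the $t_j$, with all other domains unchanged, is exact. The restriction of $\chi_b$ vanishes on $\Gamma(I_{b,t})$. We define $\Zero(I_{b,t},\chi_b)$ recursively, in parallel for all $\ell_b$ orbits~$t$. Then $f_b$ is the unique member of $\Aff(\chi_b)$ that restricts to these functions.

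It remains to bound the recursion. Let $w(I)$ be the sum, over all constraints, of the order of the group of the first variable in the scope. A heavy block $b$ causes $\ell_b$ calls, each of weight $w(I_b)/\ell_b$. Thus the recursion has depth at most $\log_2w(I)$, and each level contains at most $w(I)$ calls. CPT can generate all calls level by level and then evaluate them in reverse order.
\end{proof}

\subsection{Fixing a Variable}

\begin{lemma}\label{lem:pin}
There is a CPT term that, given an exact system $I$, a variable $i$, and $a\in X_i$, defines all projections of $\{\xi\in S(I)\mid\xi_i=a\}$ to single variables.
\end{lemma}
\begin{proof}
If $G_i$ is trivial, there is nothing to do. Otherwise choose a maximal normal subgroup $N$ of $G_i$. We define the projections $Y_j$ of $S'=\{\xi\in S(I)\mid\xi_i\in Na\}$. The restriction of $I$ to the $Y_j$ is exact, has solution set $S'$, and has the smaller group $N$ at variable $i$. Iterating this step proves the lemma.

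Let $\theta\colon\Gamma\to Q=G_i/N$ be the natural epimorphism. The set $S'$ is an orbit of $\ker\theta$, so $Y_j$ is an orbit of $N_j=\pr_j(\ker\theta)$. Call $j$ \emph{tied} if $\theta=\theta_j\circ\pr_j$ for some $\theta_j\colon G_j\to Q$. In this case $N_j=\ker\theta_j$. Otherwise, since $Q$ is simple, $\theta$ maps $\Gamma\cap\ker\pr_j$ onto $Q$, and hence $N_j=G_j$ and $Y_j=X_j$. The tied variables and the maps $\theta_j$ can be computed from pure data. It remains to find $Y_j$ for tied $j\neq i$.

First let $Q\cong\CC_p$, viewed as a subgroup of $\ZZ_m$. The homomorphism $\chi(g)=\theta_i(g_i)-\theta_j(g_j)$ vanishes on $\Gamma$. The function $f=\Zero(I,\chi)$ depends only on the coordinates $i$ and $j$. The set $\{a'\in X_j\mid f(a,a')=0\}$ is an $N_j$-orbit that meets $Y_j$, so it equals $Y_j$.

Now let $Q$ be non-abelian. For every constraint $\kappa$, let $W_\kappa$ be the kernel of the epimorphism from $\Gamma$ onto the Goursat quotient of $\kappa$. Call $\kappa$ \emph{tied} if $W_\kappa\leq\ker\theta$. Both variables $j,k$ of a tied constraint are tied, and the constraint matches $N_j$-orbits with $N_k$-orbits. So we can propagate $Y_i=Na$ along tied constraints. It suffices to show that the set $U$ of variables reached in this way contains all tied variables.

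If $\kappa$ is not tied, then $\theta(W_\kappa)=Q$. If two normal subgroups of $\Gamma$ are mapped onto $Q$, then so is their commutator, and hence their intersection. Thus there is a $g\in\Gamma$ with $\theta(g)\neq1$ that lies in $W_\kappa$ for all $\kappa$ that are not tied. Let $\tilde g$ agree with $g$ on $U$ and be trivial elsewhere. A tied constraint has both or none of its variables in $U$. For any other constraint, both entries of $g$ are trivial in the Goursat quotient. Therefore $\tilde g\in\Gamma$. Since $\theta(\tilde g)=\theta_i(g_i)\neq1$, we have $\tilde g_j\neq1$ for every tied $j$, and so $j\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solve}]
We add the constraints one at a time and maintain the projections of the current solution set. They form a box, and the current system restricted to this box is exact. Let the next constraint have scope $\{i,j\}$ and relation $R$. In parallel for all $(a,a')\in R$, apply Lemma~\ref{lem:pin} to fix $\xi_i=a$, restrict to the resulting box, and apply it again to fix $\xi_j=a'$. Discard a pair if one of its values is not in the respective domain at that point. If all pairs are discarded, the system is unsolvable. Otherwise the new projections are the unions of those obtained for the remaining pairs.
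\end{proof}

Together with Lemma~\ref{lem:reduce}, this gives a canonization result.

\begin{corollary}\label{cor:rotation}
CPT canonizes every class of structures of arity $2$ with enumerable colors whose color groups lie in a section-closed class with a rotation assignment.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case~1 follows from Lemma~\ref{lem:rho} and Corollary~\ref{cor:rotation}. In the other cases, apply Lemma~\ref{lem:reduce}, and use Lemma~\ref{lem:binary} to replace all constraints with more than two variables. In Case~2, the Sylow subgroups of the new groups are $2$-injective subgroups of products of three Dedekind groups. By Lemma~\ref{lem:dedekind} and (G4), every Sylow subgroup of an old or new group has a commutator subgroup of order at most $2$. In Case~3, all these Sylow subgroups are abelian. In both cases all groups are fork-free, and Theorem~\ref{thm:solve} applies.
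\end{proof}

\section{Lower Bounds}\label{sec:lower}

A coset system $I$ with bounded groups, bounded scope size, and distinct scopes is encoded by a structure $\fA(I)$ as follows. The color classes are the domains, made disjoint and ordered by their variables. The $j$-th of a bounded number of binary relations contains the pairs $(a,ga)$, where $a\in X_i$ and $g$ is the $j$-th element of $G_i$. For each $k$, one further relation contains the tuples of all constraints with $k$ variables. The color group of $X_i$ is isomorphic to $G_i$, and isomorphisms between such encodings map solutions to solutions.

We first construct pairs of systems with $4$-ary constraints that CPT cannot distinguish. Afterwards we reduce the arity.

\subsection{Coset Systems on the Torus}

Fix a $p$-group $G=\gen{x,y}$ in which $z=[x,y]$ is central of order $p$. The subgroups $B_x=\gen{x,z}$ and $B_y=\gen{y,z}$ are abelian and normal. For an abelian normal subgroup $B$, let
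\[H_B=\{(g_1,g_2,g_3,g_4)\in G^4\mid Bg_1=Bg_2=Bg_3=Bg_4,\ g_1g_2^{-1}g_3g_4^{-1}=1\}.\]
This is a group, being the product of the diagonal with a subgroup of $B^4$ that the diagonal normalizes.

For $L\geq3$, let $T$ be the product of three cycles of length $L$, a cubical complex with vertex set $\ZZ_L^3$. We use the letters $v,e,f,\sigma$ for vertices, edges, squares, and cubes. The coefficients of the standard boundary map $\partial$ are denoted by $\eps(\sigma,f)$, $\eps(f,e)$, and $\eps(e,v)$. A \emph{flag} is a pair $(e,f)$ with $e\subset f$, and its sign is $\eps(f,e)$. Every edge and every square belongs to four flags, two of each sign. We list these four flags with signs $+,-,+,-$.

The system $I_L^0$ has one variable for each flag, with group and domain $G$. It imposes the constraint $H_{B_x}$ on the four flags of each edge, and $H_{B_y}$ on the four flags of each square. The system $I_L^1$ is the same, except that at one fixed edge $e_0$ the orbit $H_{B_x}\cdot(z,1,1,1)$ is used. We write $\fA_L^t=\fA(I_L^t)$. The two structures have the same universe.

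\begin{lemma}\label{lem:unsolvable}
The system $I_L^0$ is solvable, and $I_L^1$ is not.
\end{lemma}
\begin{proof}
The constant tuple $1$ solves $I_L^0$. Suppose that $(g_{ef})$ solves $I_L^1$. Choose integers $a_f$ and $b_e$ with $g_{ef}\in B_yx^{a_f}$ and $g_{ef}\in B_xy^{b_e}$ for all flags. Then $g_{ef}=w_{ef}x^{a_f}y^{b_e}$, where $w_{ef}\in B_x\cap B_y$ is central. The constraints at $e$ and at $f$ say that
\[\prod_f(w_{ef}x^{a_f})^{\eps(f,e)}=\begin{cases}z&\text{if }e=e_0\\1&\text{otherwise}\end{cases}\qquad\text{and}\qquad\prod_e(w_{ef}y^{b_e})^{\eps(f,e)}=1.\]
The signs at each square, and at each edge, sum to zero. So multiplying the first equations gives $\prod w_{ef}^{\eps(f,e)}=z$, and multiplying the second ones gives $\prod w_{ef}^{\eps(f,e)}=1$.
\end{proof}

\begin{theorem}\label{thm:torus}
Every CPT sentence has the same truth value in $\fA_L^0$ and $\fA_L^1$ for all sufficiently large $L$.
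\end{theorem}

The next three subsections prove this theorem.

\subsection{Circulations}

We identify a vector $c\in\FF_p^{\mathrm{flags}}$ with the tuple $(z^{c(e,f)})$, which acts on the universe by multiplication. Put
\[\dv c(e)=\sum_f\eps(f,e)c(e,f),\qquad\dv c(f)=-\sum_e\eps(f,e)c(e,f).\]
Let $Z$ be the space of vectors with $\dv c=0$. Let $Z_0$ be the subspace spanned by the vectors $h_{v,\sigma}(e,f)=\eps(\sigma,f)\eps(e,v)$, which lie in $Z$ because $\partial\partial=0$. Note that $h_{v,\sigma}=0$ unless $v\in\sigma$. For $J\subsetneq\ZZ_L$, let $E(J)$ be the set of flags whose square has a vertex in $J^3$.

\begin{lemma}\label{lem:fill}
Let $J\subsetneq\ZZ_L$.
\begin{enumerate}
\item Every $c\in Z_0$ that vanishes on $E(J)$ is a linear combination of vectors $h_{v,\sigma}$ with $v\notin J^3$.
\item Every $c\in Z$ agrees on $E(J)$ with an element of $Z_0$.
\end{enumerate}
\end{lemma}
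\begin{proof}
All homology is taken over $\FF_p$. For proper subsets $J_1,J_2,J_3$ of $\ZZ_L$, let $Y$ be the subcomplex of cells without a vertex in $J_1\times J_2\times J_3$. The chain complex of $(T,Y)$ is the tensor product of three chain complexes, each belonging to a cycle relative to a non-empty subcomplex. Each factor has homology in degree one only. By the K\"unneth formula,
\begin{equation}\label{eq:kunneth}H_2(T,Y)=0.\end{equation}

Let $c\in Z$. Since $\dv c(f)=0$, the values $c(\cdot,f)$ have a potential on the vertices of $f$. That is, $c(e,f)=\sum_v\eps(e,v)c'(v,f)$ for some $c'(\cdot,f)$, which is unique up to a constant $\beta(f)$. For $v\in e$ put
\[\gamma(v,e)=\sum_f\eps(f,e)c'(v,f).\]
The condition $\dv c(e)=0$ says precisely that this value is the same for both endpoints of $e$. So $\gamma$ is a $1$-chain of $T$, and it is a cycle because $\partial\partial=0$. Adding constants $\beta(f)$ to $c'$ adds $\partial\beta$ to $\gamma$. We thus obtain a linear map $c\mapsto[c]=[\gamma]$ from $Z$ to $H_1(T)$. For $c=h_{v,\sigma}$, take $c'(v,f)=\eps(\sigma,f)$ at the vertex $v$ and $c'=0$ at all other vertices. Then $\gamma=0$. Hence $[c]=0$ for all $c\in Z_0$.

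Conversely, suppose that $[c]=0$ and that $c$ vanishes on $E(J)$. Let $Y$ be the subcomplex belonging to $J^3$, and choose $c'(\cdot,f)=0$ for all squares $f$ outside $Y$. Then $\gamma$ is a cycle of $Y$ that bounds in $T$. By~\eqref{eq:kunneth}, $\gamma=\partial\beta$ for a $2$-chain $\beta$ of $Y$. After subtracting $\beta$ from $c'$, we have $\gamma=0$, and still $c'(v,\cdot)=0$ for $v\in J^3$. For each $v$, the chain $c'(v,\cdot)$ is now a $2$-cycle relative to the cells not containing $v$. Apply~\eqref{eq:kunneth} with singletons $J_1,J_2,J_3$. It gives coefficients $k(v,\sigma)$, zero for $v\in J^3$, with $c'(v,f)=\sum_{\sigma\ni v}k(v,\sigma)\eps(\sigma,f)$ for all $f\ni v$. Then $c=\sum k(v,\sigma)h_{v,\sigma}$. This proves the first claim. For $J=\emptyset$, it shows that $Z_0$ is the kernel of $c\mapsto[c]$.

For the second claim, it now suffices to realize the classes of the three coordinate circles by elements of $Z$ that vanish on $E(J)$. Given a direction, take a straight closed strip of $L$ squares in that direction, inside a coordinate plane whose fixed coordinate is not in $J$. Put $c'(v,f)=1$ if $f$ belongs to the strip and $v$ to its first boundary circle, and $c'(v,f)=0$ otherwise. Then $\gamma(v,e)$ equals a fixed sign for the edges of that circle and vanishes for all other edges. So the vector $c$ with potential $c'$ lies in $Z$, vanishes on $E(J)$, and has the required class up to sign.
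\end{proof}

Next we describe partial isomorphisms. Call a coordinate plane \emph{$J$-free} if its fixed coordinate is not in $J$. Let $\Phi(J)$ be the set of vectors $c$ with $\dv c=\mathbf 1_{e_0}-\mathbf 1_e$ for some edge $e$ in a $J$-free plane.

\begin{lemma}\label{lem:phi}
Let $J\subseteq J'\subsetneq\ZZ_L$.
\begin{enumerate}
\item $\emptyset\neq\Phi(J')\subseteq\Phi(J)$, and $\Phi(J)+Z_0=\Phi(J)$.
\item Any two elements of $\Phi(J)$ differ on $E(J)$ by an element of $Z_0$.
\item Every $c\in\Phi(J)$ agrees on $E(J)$ with an element of $\Phi(J')$.
\item Every $c\in\Phi(J)$ is an isomorphism between the substructures of $\fA_L^0$ and $\fA_L^1$ induced by the color classes of the flags in $E(J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the bipartite graph whose nodes are the edges and squares of $T$, joined by the flags. A path from $e$ to $e'$ carries a vector with divergence $\mathbf 1_e-\mathbf 1_{e'}$. Each coordinate plane induces a connected subgraph, and non-parallel planes share an edge. So the graph is connected, which gives Claim~1. Likewise, any two edges in $J$-free planes are joined by a path inside $J$-free planes, and this path avoids $E(J)$. Hence two elements of $\Phi(J)$ differ on $E(J)$ by an element of $Z$, and Claim~2 follows from Lemma~\ref{lem:fill}. Claim~3 follows from Claims~1 and~2.

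Finally, $c$ preserves the preorder and the relations inside the color classes. It maps every constraint of $I_L^0$ onto the corresponding constraint of $I_L^1$, except for the one at the edge $e$ in the definition of $\Phi(J)$. That edge has a flag outside $E(J)$.
\end{proof}

\subsection{Supports}

The group $\Gamma=\Gamma(I_L^0)$ acts on $\fA_L^0$ by right multiplication. It acts by automorphisms, and the action extends to all objects. A set $J\subsetneq\ZZ_L$ is a \emph{support} of an object $u$ if every $d\in Z_0$ that vanishes on $E(J)$ fixes $u$. The following lemma adapts the commutator argument of~\cite{OpenAI}.

\begin{lemma}\label{lem:support}
If the $\Gamma$-orbit of $u$ has size $p^s$ and $96s<L$, then $u$ has a support of size at most $96s$.
\end{lemma}
\begin{proof}
Define tuples $a_\sigma(e,f)=x^{\eps(\sigma,f)}$ and $b_v(e,f)=y^{\eps(e,v)}$. The tuple $a_\sigma$ is constant at every square, and it satisfies the constraint at every edge because $\partial\partial=0$. The same holds for $b_v$ with edges and squares exchanged. So both lie in $\Gamma$, and $[a_\sigma,b_v]=h_{v,\sigma}$.

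Let $K\leq\Gamma$ be the stabilizer of $u$, and let $\lambda$ be a linear functional on $\FF_p^{\mathrm{flags}}$ that vanishes on $K\cap\FF_p^{\mathrm{flags}}$. Then $\lambda([\cdot,\cdot])$ is an alternating bilinear form on $\Gamma/\Gamma'\Gamma^p$. The image of $K$ is totally isotropic and has codimension at most $s$, so the form has rank at most $2s$. Hence the matrix $(\lambda(h_{v,\sigma}))_{\sigma,v}$ has rank at most $2s$. Each row has at most $8$ non-zero entries, so at most $16s$ columns are non-zero.

Call $v$ \emph{bad} if $h_{v,\sigma}\notin K$ for some $\sigma$. The column of a bad vertex is non-zero for at least half of all functionals $\lambda$. So there are at most $32s$ bad vertices. By Lemma~\ref{lem:fill}, the set of all their coordinates is a support of $u$.
\end{proof}

\subsection{Transferring Computations}

Fix a CPT sentence. The objects occurring in its evaluation on $\fA_L^0$ have orbits of polynomial size. By Lemma~\ref{lem:support}, they have supports of size at most $k$, where $3\leq k=O(\log L)$. Call an object \emph{small} if it and all members of its transitive closure have supports of size at most $k$. We will only form unions of boundedly many such supports, so for large $L$ all these unions are proper subsets of $\ZZ_L$.

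Since $Z_0$ is abelian, objects in the same $Z_0$-orbit have the same supports. For every small $u$, fix a support $J(u)$ of size at most $k$ that depends only on the $Z_0$-orbit of $u$. For an atom, choose it so that the flag of the atom lies in $E(J(u))$. For a $Z_0$-invariant set, choose $J(u)=\emptyset$. We write $J(u_1,\dots,u_j)$ for $J(u_1)\cup\dots\cup J(u_j)$.

An \emph{extension} of $(J,c)$ to $u'$, where $c\in\Phi(J)$, is a vector in $\Phi(J\cup J(u'))$ that agrees with $c$ on $E(J)$. Extensions exist by Lemma~\ref{lem:phi}. For small $u$ and $c\in\Phi(J(u))$, define $c*u$ recursively. If $u$ is an atom, then $c*u=cu$. If $u$ is a set, then
\[c*u=\{c'*u'\mid u'\in u,\ c'\text{ is an extension of }(J(u),c)\text{ to }u'\}.\]
The object $c*u$ depends only on the restriction of $c$ to $E(J(u))$. An immediate induction gives
\begin{equation}\label{eq:equiv}(c+d)*u=c*(du)\qquad\text{for all }d\in Z_0.\end{equation}

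\begin{lemma}\label{lem:star}
Let $u,u_1,u_2$ be small, and let $L>4k$.
\begin{enumerate}
\item If $c\in\Phi(J(u_1,u_2))$ and $c*u_1=c*u_2$, then $u_1=u_2$.
\item Let $u$ be a set, $J\supseteq J(u)$, $|J|+k<L$, and $c\in\Phi(J)$. For each $u'\in u$, choose an extension $c_{u'}$ of $(J,c)$ to $u'$ that depends only on $J(u')$. Then $u'\mapsto c_{u'}*u'$ is a bijection from $u$ to $c*u$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that the map in Claim~2 is surjective. Its values clearly lie in $c*u$. Let $c'*u'$ be an element of $c*u$ as in the definition. By Lemma~\ref{lem:phi}, we have $c'=c_{u'}+d$ on $E(J(u,u'))$ for some $d\in Z_0$. Then $d$ vanishes on $E(J(u))$, so $du=u$ and $du'\in u$. By~\eqref{eq:equiv}, $c'*u'=c_{du'}*(du')$.

We prove Claim~1 by induction on the rank. It is clear if one of the objects is an atom. Otherwise let $u'\in u_1$, and extend $(J(u_1,u_2),c)$ to $u'$ by some $c'$. Then $c'*u'\in c*u_1=c'*u_2$. By surjectivity, $c'*u'=c''*u''$ for some $u''\in u_2$ and some extension $c''$ of $(J(u_1,u_2,u'),c')$ to $u''$. Since $c'*u'=c''*u'$, induction gives $u'=u''$. So $u_1\subseteq u_2$, and equality follows by symmetry.

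For injectivity in Claim~2, suppose that $c_{u'}*u'=c_{u''}*u''$, and take any $\tilde c\in\Phi(J(u',u''))$. By Lemma~\ref{lem:phi} and~\eqref{eq:equiv}, the two sides equal $\tilde c*(d'u')$ and $\tilde c*(d''u'')$ for some $d',d''\in Z_0$. By Claim~1, $u'$ and $u''$ lie in the same $Z_0$-orbit. Hence $c_{u'}=c_{u''}$, and Claim~1 gives $u'=u''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
We prove the following by induction on the subterms and subformulas of the sentence, for all assignments $\bar u$ that occur in its evaluation on $\fA_L^0$.
\begin{itemize}
\item If a term has value $w$ at $\bar u$ in $\fA_L^0$, and $c\in\Phi(J(\bar u,w))$, then it has value $c*w$ at $c*\bar u$ in $\fA_L^1$.
\item If $c\in\Phi(J(\bar u))$, then a formula holds at $\bar u$ in $\fA_L^0$ if and only if it holds at $c*\bar u$ in $\fA_L^1$.
\end{itemize}
In each step we may extend $c$ to the values of the immediate subterms, as this changes neither $c*\bar u$ nor $c*w$.

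Equalities are preserved by Lemma~\ref{lem:star}. Relational atoms are preserved by Lemma~\ref{lem:phi}, because $*$ maps atoms to atoms and sets to sets. By Lemma~\ref{lem:star}, $*$ preserves cardinalities, fixes all pure sets and the set of all atoms, and satisfies $c*\{u_1,u_2\}=\{c*u_1,c*u_2\}$. This settles $\emptyset$, $\mathsf{Atoms}$, $\mathsf{Pair}$, $\mathsf{Unique}$, and $\mathsf{Card}$.

For the remaining cases, note that by Lemma~\ref{lem:star} the elements of $c*u$ are exactly the objects $c'*u'$ with $u'\in u$ and $c'$ an extension of $(J,c)$ to $u'$. Here $J$ may be any of our unions of supports with $J\supseteq J(u)$ and $c\in\Phi(J)$. Thus both $\mathsf{Union}(c*u)$ and $c*\mathsf{Union}(u)$ consist of the objects $c''*u''$, where $u''\in u'\in u$ and $c''$ extends $c$ to $u'$ and $u''$.

Now let $w=\{s(\bar u,u')\mid u'\in t(\bar u),\varphi(\bar u,u')\}$. In $\fA_L^1$, the bound variable ranges over the objects $c'*u'$ with $u'\in t(\bar u)$. By induction, such an object satisfies $\varphi$ if and only if $u'$ does. In that case, extend $c'$ to $w'=s(\bar u,u')$ by some $c''$. The value contributed in $\fA_L^1$ is $c''*w'$, which lies in $c*w$. Every element of $c*w$ arises in this way, by extending first to $w'$ and then to a suitable $u'$.

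Finally, the stages $a_i$ of an iteration term are invariant under all automorphisms, so $J(a_i)=\emptyset$. By induction, the stages in $\fA_L^1$ are the sets $c*a_i$, up to and including the first stage that violates the polynomial bound. On invariant sets, $*$ commutes with $\mathsf{Union}$ and with finite unions, and hence with $\TC$. So $|\TC(c*a_i)|=|\TC(a_i)|$. Therefore both iterations stabilize at the same stage or violate the bound at the same stage.
\end{proof}

\subsection{Reducing the Arity}

Suppose that a CPT-definable map sends $\fA_L^0$ and $\fA_L^1$ to non-isomorphic $q$-bounded structures whose common size increases with $L$. Being isomorphic to the image of some $\fA_L^0$ is a polynomial-time property~\cite{FHL}. By Theorem~\ref{thm:torus}, no CPT sentence defines it on the images. So CPT does not capture \PTime{} on any class containing the images. By Lemma~\ref{lem:unsolvable}, this applies whenever we transform the systems $I_L^t$ in CPT without changing their solvability.

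\begin{lemma}\label{lem:ternary}
Let $G=B\rtimes K$ with $B$ abelian. In CPT, a constraint with group $H_B$ can be replaced by a new variable with group $G$ and two ternary constraints with group
\[T_B=\{(b_1k,\,b_2k,\,b_1b_2^{-1}k)\mid b_1,b_2\in B,\ k\in K\}\cong(B\times B)\rtimes K,\]
without changing solvability.
\end{lemma}
\begin{proof}
The group $H_B$ consists of the tuples $(b_1k,\dots,b_4k)$ with $b_1b_2^{-1}=b_4b_3^{-1}$. Mapping such a tuple to $b_1b_2^{-1}k$ is an epimorphism $\mu\colon H_B\to G$. The new domain is the set of $(\ker\mu)$-orbits on the relation $R$. The new constraints consist of the triples $(\xi_1,\xi_2,[\xi])$ and $(\xi_4,\xi_3,[\xi])$, respectively, where $\xi\in R$ and $[\xi]$ is its orbit. To check correctness, choose a point of $R$ and use it to identify $R$ with $H_B$ and all domains with $G$. Both new constraints then become $T_B$, and their conjunction projects exactly onto $H_B$.
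\end{proof}

We call a variant of $\fA(I)$ for a binary system $I$ its \emph{graph encoding}. Make the constraint relation symmetric. Inside each color class, apply Frucht's construction~\cite{Frucht}: replace every pair $(a,ga)$ with $g\neq1$ by a path with pendant paths whose lengths identify $g$ and the direction. The new vertices join the same color class. The result is a simple graph with bounded color classes and the same color groups, from which $\fA(I)$ can be recovered.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Arity $r\geq4$.} Let $G$ be a non-abelian group of least prime power order in $\cG$. It is generated by any two non-commuting elements $x,y$. Its quotient by a central subgroup of order $p$ is abelian, so $[x,y]$ is central of order $p$. The structures $\fA_L^t$ have arity $4$ and color group $G$.

\emph{Arity $3$.} Let $G$ be a non-Dedekind group of least prime power order in $\cG$. There are $g,h\in G$ such that $g$ does not normalize $\gen h$. By minimality, $G=\gen{g,h}$, and $\gen h$ contains no non-trivial normal subgroup of $G$. Let $N$ be central of order $p$. Since $G/N$ is a Dedekind group, $\gen h\times N$ is normal in $G$. So is its subgroup $\gen{h^p}$ of $p$-th powers, and hence $h^p=1$. The image of $\gen h$ in $G/N$ is normal of order $p$ and thus central. It follows that $G'=N$. Put $x=g$ and $y=gh$. Neither $B_x$ nor $B_y$ contains $h$, because $G$ is non-abelian. Hence $G=B_x\rtimes\gen h=B_y\rtimes\gen h$. Lemma~\ref{lem:ternary} turns the $I_L^t$ into ternary systems in which all variables have group $G$.

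\emph{Arity $2$.} Let $P\in\cG$ be a fork. We first find $h\in P$ with $[h,P]=P'$. The commutator map of $P$ is bilinear. Choose two commutators $[u,v]$ and $[u',v']$ that generate $P'$. If none of $u,v,u',v'$ can serve as $h$, then $[u,v']$ and $[u',v]$ lie in $\gen{[u,v]}\cap\gen{[u',v']}=1$, and $h=uu'$ works. Now choose $y_1,y_2$ such that the elements $z_i=[y_i,h]$ generate $P'$. Since $[y_1h^a,y_2h^b]=[y_1,y_2]z_1^bz_2^{-a}$, we may assume that $y_1$ and $y_2$ commute.

Let $m$ be the exponent of $P$. In $P\times\ZZ_m^3\in\cG$, pair $h,y_1,y_2$ with the three standard generators of $\ZZ_m^3$, and let $U$ be the subgroup generated by these pairs. Their $p$-th powers generate a central subgroup $W$ of $U$. We have $W\cap U'=1$, since a product of powers of the three pairs is trivial as soon as its second component is. So $U/W$ is a quotient of
\[F=\gen{h,y_1,y_2,z_1,z_2\mid\text{all generators have order }p,\ z_i\text{ central},\ [y_1,y_2]=1,\ [y_i,h]=z_i}\]
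into which the center $\gen{z_1,z_2}$ of $F$ embeds. Therefore $F\cong U/W\in\cG$.

Let $G=F/\gen{y_2,z_2}$, and let $x,y$ be the images of $y_1,h$. Then $G=B_x\rtimes\gen y=B_y\rtimes\gen x$, and $T_{B_x}\cong T_{B_y}\cong F$. Apply Lemma~\ref{lem:ternary} and then Lemma~\ref{lem:binary}. Since $T_B$ is $2$-injective, we obtain binary systems with groups $G$ and $F$. Their graph encodings are the required graphs.
\end{proof}

For $p=2$, the group $G$ in the last case is $\DD_4$, and $F$ is the double CFI group that had to be excluded in~\cite{LS}. This case also gives the smallest hard color classes.

\begin{proof}[Proof of Corollary~\ref{cor:size}]
The Sylow subgroups of $\Sy_7$ are $\DD_4\times\CC_2$, $\CC_3^2$, $\CC_5$, and $\CC_7$, so all subgroups of $\Sy_7$ are fork-free. The Sylow subgroups of $\Sy_3$ are abelian. The positive statements thus follow from Theorem~\ref{thm:main}.

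For the negative statements, let $G=\DD_4$ be generated by involutions $x$ and $y$, and take the ternary systems of Lemma~\ref{lem:ternary} for $G=B_x\rtimes\gen y=B_y\rtimes\gen x$. Replace each domain $X$ by two color classes of size $4$, consisting of the $\gen x$-orbits and the $\gen y$-orbits on $X$. Join two orbits if they intersect. This gives an $8$-cycle whose edges correspond to the elements of $X$. It determines the action of $G$, since $x$ exchanges the two edges at each $\gen x$-orbit, and likewise for $y$.

Replace every relation $R$ with group $T_{B_x}$ by its image $\bar R$ on the $\gen x$-orbits, and proceed symmetrically for $T_{B_y}$. We claim that $\bar R$ determines $R$. Identify the domains with $G$ so that $R=T_{B_x}$, and write the elements of $G$ as $x^i(x^y)^jy^k$. A triple lies in $R$ if and only if its three exponents $k$ agree and $\sum i=\sum j=0$ modulo $2$. It lies in the preimage of $\bar R$ if and only if the exponents $k$ agree and $\sum j=0$. Left multiplication by $y$ exchanges $i$ and $j$. So $\xi\in R$ if and only if both $\xi$ and $(y,y,y)\xi$ lie in the preimage of $\bar R$, which proves the claim.

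We obtain non-isomorphic $4$-bounded ternary structures. Each $\bar R$ has $8$ tuples. Replacing it by a color class with one vertex for each tuple, adjacent to the entries of that tuple, gives non-isomorphic $8$-bounded graphs.
\end{proof}

Finally, we show why Theorem~\ref{thm:lower} needs an additional assumption for graphs. The class $\cG_1$ below contains the fork $(\CC_4\times\CC_4)\rtimes\CC_2$.

\begin{proposition}\label{prop:union}
Let $\cG_1$ be the class of abelian and generalized dihedral groups, and let $\cG_2$ be the class of fork-free groups. For each $i$, CPT canonizes graphs with enumerable colors and color groups in $\cG_i$. However, for some $q$, it does not capture \PTime{} on $q$-bounded graphs with color groups in $\cG_1\cup\cG_2$.
\end{proposition}
\begin{proof}
The first statement follows from Lemma~\ref{lem:rho} and Corollary~\ref{cor:rotation}. For the second, let $G=(\gen s\times\gen z)\rtimes\gen x$, where $s$ and $z$ have order $2$, $x$ has order $4$, $z$ is central, and $s^x=sz$. Put $y=xs$. Then $G=\gen{x,y}\in\cG_2$, $[x,y]=z$, and $y^2=x^2z$.

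The quotient $G/\gen{y^2}$ is $\DD_4$, and $B_x$ is the preimage of its rotation subgroup $\CC_4$. The quotient $G/\gen{s,z}$ is $\CC_4$, and $B_x$ maps onto it. The two kernels intersect trivially. Hence a tuple lies in $H_{B_x}$ if and only if its images lie in $H_{\CC_4}\leq\DD_4^4$ and in $H_{\CC_4}\leq\CC_4^4$. The same holds for $B_y$, with $G/\gen{x^2}$ in place of $G/\gen{y^2}$.

For each variable of $I_L^t$, add three variables whose domains are the orbits of $\gen{y^2}$, $\gen{x^2}$, and $\gen{s,z}$, and link them to it by binary constraints. Replace each $4$-ary constraint by its two images. Apply Lemma~\ref{lem:ternary} to $\DD_4=\CC_4\rtimes\CC_2$ and to $\CC_4=\CC_4\rtimes1$, and then apply Lemma~\ref{lem:binary}. The resulting binary systems have the groups $G$, $\DD_4$, $\CC_4$, $\CC_4\times\CC_4$, and the generalized dihedral group $(\CC_4\times\CC_4)\rtimes\CC_2$. Their graph encodings prove the claim.
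\end{proof}

\section{Conclusion}

Whether CPT canonizes structures with given color groups depends on the Sylow subgroups and on the arity. The relevant condition is the absence of forks for graphs, the Dedekind property for ternary structures, and commutativity from arity four on. The positive results come from a single algorithm, which needs no bound on the size of enumerable color classes. The negative results come from a single family of instances.

One case remains open. For graphs, we have not classified the section-closed classes of color groups that contain a fork but are not closed under direct products with abelian groups. Rotation assignments give a sufficient condition for these classes, and we do not know whether it is necessary. By Proposition~\ref{prop:union}, any complete answer has to take into account how different color groups interact.

\begin{thebibliography}{99}

\bibitem{AGGP} F.~Abu Zaid, E.~Gr\"adel, M.~Grohe, and W.~Pakusa. Choiceless polynomial time on structures with small Abelian colour classes. In \emph{MFCS}, 2014.

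\bibitem{BL} L.~Babai and E.~M. Luks. Canonical labeling of graphs. In \emph{STOC}, 1983.

\bibitem{BGS} A.~Blass, Y.~Gurevich, and S.~Shelah. Choiceless polynomial time. \emph{Ann. Pure Appl. Logic} 100, 1999.

\bibitem{Bryant} R.~E. Bryant. Graph-based algorithms for Boolean function manipulation. \emph{IEEE Trans. Computers} 35, 1986.

\bibitem{CFI} J.-Y. Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12, 1992.

\bibitem{CH} A.~Chandra and D.~Harel. Structure and complexity of relational queries. \emph{J. Comput. Syst. Sci.} 25, 1982.

\bibitem{DRR} A.~Dawar, D.~Richerby, and B.~Rossman. Choiceless polynomial time, counting and the Cai--F\"urer--Immerman graphs. \emph{Ann. Pure Appl. Logic} 152, 2008.

\bibitem{Frucht} R.~Frucht. Herstellung von Graphen mit vorgegebener abstrakter Gruppe. \emph{Compositio Math.} 6, 1939.

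\bibitem{FHL} M.~Furst, J.~Hopcroft, and E.~M. Luks. Polynomial-time algorithms for permutation groups. In \emph{FOCS}, 1980.

\bibitem{GG} E.~Gr\"adel and M.~Grohe. Is polynomial time choiceless? In \emph{Fields of Logic and Computation II}, Springer, 2015.

\bibitem{Gurevich} Y.~Gurevich. Logic and the challenge of computer science. In \emph{Current Trends in Theoretical Computer Science}, Computer Science Press, 1988.

\bibitem{Hall} M.~Hall, Jr. \emph{The Theory of Groups}. Macmillan, 1959.

\bibitem{Isaacs} I.~M. Isaacs. \emph{Finite Group Theory}. American Mathematical Society, 2008.

\bibitem{LS} M.~Lichter and P.~Schweitzer. Canonization for bounded and dihedral color classes in Choiceless Polynomial Time. In \emph{CSL}, 2021. Full version arXiv:2010.12182.

\bibitem{OpenAI} OpenAI. Choiceless polynomial time with counting does not capture polynomial time. Preprint, September 2026, \url{https://github.com/openai/math}.

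\bibitem{Zhuk} D.~Zhuk. Singleton algorithms for the constraint satisfaction problem. arXiv:2509.18434, 2025.

\end{thebibliography}

\end{document}
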